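\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\m}{^{-1}}
\newcommand{\bA}{\mathbb{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Graded algebras and partial actions]{Graded algebras and partial actions up to strong equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abadie, Dokuchaev and Exel showed that product partial actions account for all partially-strongly-graded algebras up to strong equivalence. We prove that every graded algebra $B$ with $B_1B_t=B_t=B_tB_1$, in particular every unital one, is strongly equivalent to the square of the skew group algebra of a globalizable partial action. This contains their theorem, and the algebra acted upon can be fixed in advance, depending only on the Morita class of $B_1$ and on a cardinal. We characterize the graded algebras for which the square can be omitted, as well as those which come from regular partial actions. Furthermore, ``product partial action'' can be replaced by ``partial action'' in their theorem if and only if the group has at most two elements. For any other group the replacement is possible for unital algebras of weak global dimension at most one, and fails in dimension two. Finally, whether it is possible for a given finite-dimensional $\mathbb Z$-graded algebra is undecidable.
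\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the duality of Cohen and Montgomery \cite{cm}, and its extensions to infinite groups \cite{beattie,quinn}, a unital graded ring has the same graded module theory as a skew group ring. The corresponding Morita theory for idempotent graded rings is developed in \cite{ade} and \cite{ds}. In passing to the skew group ring, however, one loses the Morita class of the unit component. Equivalences which retain it were studied by Abrams, Ruiz and Tomforde \cite{art}, who call them homogeneous, and by Abadie, Dokuchaev and Exel \cite{ade}, who call them strong. For these finer relations global actions have to give way to partial ones.

The model comes from C*-algebras. Abadie, Buss and Ferraro \cite{abf} proved that each Fell bundle is strongly equivalent to the bundle of a partial action. For separable bundles over countable groups the action may be placed on the stabilization of the unit fiber, by work of Exel and Sehnem (see \cite[Chapter~27]{exel}). In algebra, Dokuchaev, Exel and Sim\'on \cite{des} obtained a stable description by twisted partial actions under hypotheses on local units, and Morita equivalence of regular partial actions was treated in \cite{ades}. The result closest to ours is the main theorem of \cite{ade}, Theorem~7.10 there. It states that if $B=\oplus_{t\in G}B_t$ is \emph{partially-strongly-graded}, meaning that $B_tB_{t\m}B_t=B_t$ for all $t$, then $B$ is strongly-graded-equivalent to $I^B\rtimes G$, for a certain product partial action on an ideal $I^B$ of the smash product $B\#G$.

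That theorem leaves three things to be desired. Its hypothesis excludes gradings as simple as that of a polynomial ring. The algebra $I^B$ changes with $B$, even when $B_1$ is fixed. Lastly, the axioms of a product partial action involve products of the domains, whereas those of a partial action involve their intersections, so the theorem does not say that $B$ comes from a partial action. We deal with all three points.

In Section~\ref{sec:strong} the strong equivalence of \cite{ade} is extended to all algebras satisfying $B_1B_t=B_t=B_tB_1$, a condition which the relation itself forces. The main result of Section~\ref{sec:fixed} is Theorem~\ref{thm:main}. It says that any such $B$ is strongly equivalent to $(\bA\rtimes_\alpha G)^2$, where $\alpha$ is a globalizable partial action and $\bA$ depends only on the Morita class of $B_1$ and on a bound for the cardinalities of $G$ and $B$. If $B$ is partially-strongly-graded, no bound on $B$ is needed, and the square is the skew group algebra of a product partial action on $\bA$. The greater generality is used even in this case, since $\bA$ is built from an amalgamated free product which need not be partially-strongly-graded.

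The statement one would like best is that every partially-strongly-graded algebra is strongly equivalent to the skew group algebra of a partial action, with no square. The rest of the article determines how far this is true. In Section~\ref{sec:regular} we give necessary and sufficient conditions for such an action to exist among the globalizable ones, and among the regular ones (Theorem~\ref{thm:criterion}). They are fulfilled by all unital partially-strongly-graded algebras of weak global dimension at most one. In Section~\ref{sec:matrix} we disprove the statement for every group with at least three elements, by an algebra of $24\times24$ matrices of global dimension two (Theorem~\ref{thm:sharp}). Finally, Theorem~\ref{thm:undec} in Section~\ref{sec:undec} shows that when all partial actions are allowed there is no effective criterion, even for finite-dimensional algebras.

Throughout, $G$ is a group with unit element $1$. Algebras are associative, possibly without unity, over a commutative unital ring $k$, which is a field in the last two sections. We write $R^+$ for the algebra obtained by adjoining a unity to $R$. A product of subsets denotes the linear span of the products of their elements, and a left $R$-module $M$ is \emph{unital} if $RM=M$. Idempotent algebras are \emph{Morita equivalent} if they are connected by a Morita context with unital bimodules and surjective traces. Results of \cite{ade} are numbered as in its arXiv version.

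\section{Strong equivalence}\label{sec:strong}

For a $G$-graded algebra $B$ put $D_t=D_t^B=B_tB_{t\m}$, an ideal of $B_1$. If $B$ is partially-strongly-graded, then by \cite[Section~4]{ade} the $D_t$ are idempotent, they commute with each other, and $B_rB_{r\m t}=D_rB_t$. Iterating the last equality gives
\begin{equation}\label{eq:chain}
B_{r_1}B_{r_1\m r_2}\cdots B_{r_n\m t}=D_{r_1}\cdots D_{r_n}B_t .
\end{equation}

A \emph{graded-equivalence} $(A,B,X,Y)$ between idempotent $G$-graded algebras is a graded Morita context with unital bimodules ${}_AX_B$, ${}_BY_A$ and surjective traces. All its operations will be written as products.

\begin{defn}\label{def:strong}
A graded-equivalence $(A,B,X,Y)$ is a \emph{strong equivalence} if
\begin{equation}\label{eq:strong}
A_tX_1=X_t=X_1B_t,\qquad B_tY_1=Y_t=Y_1A_t,\qquad\forall t\in G.
\end{equation}
We write $A\approx B$ if one exists. A graded algebra $B$ is \emph{unitally graded} if $B_1B_t=B_t=B_tB_1$ for all $t\in G$.
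\end{defn}

Graded algebras with unity or with homogeneous local units are unitally graded, and so are the partially-strongly-graded ones.

In \cite[Definition~4.1]{ade}, the algebras $A$ and $B$ are called \emph{strongly-graded-equivalent} if all $D_t^A$, $D_t^B$ are idempotent and there is a graded-equivalence satisfying
\begin{equation}\label{eq:ade}
D_t^AX_t=X_t=X_tD^B_{t\m},\qquad X_tY_{t\m}=D_t^A,\qquad\forall t\in G,
\end{equation}
together with the equalities obtained by interchanging $(A,X)$ and $(B,Y)$. The next fact shows that $\approx$ extends this relation.

\begin{prop}\label{prop:strong}\leavevmode
\begin{enumerate}
\item A graded-equivalence $(A,B,X,Y)$ is a strong equivalence if and only if $A$ and $B$ are unitally graded, $X_1Y_1=A_1$ and $Y_1X_1=B_1$. In this case
\begin{equation}\label{eq:transfer}
\begin{aligned}
A_{t_1}\cdots A_{t_n}&=X_1B_{t_1}\cdots B_{t_n}Y_1,\\
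B_{t_1}\cdots B_{t_n}&=Y_1A_{t_1}\cdots A_{t_n}X_1 .
\end{aligned}
\end{equation}
\item The relation $\approx$ is an equivalence relation on unitally graded algebras. It preserves the property of being partially-strongly-graded, and it is inherited by the sums of the components indexed by a subgroup of $G$.
\item $A$ and $B$ are strongly-graded-equivalent if and only if they are partially-strongly-graded and $A\approx B$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume \eqref{eq:strong}. Since $XY=A$ and $B^2=B$,
\[
A_t=\sum_rX_1B_rB_{r\m t}Y_1=X_1B_tY_1=X_tY_1=X_1Y_t .
\]
Hence $A_1=X_1Y_1$, $A_1A_t=A_1X_1Y_t=A_t$ and $A_tA_1=X_tY_1A_1=A_t$. The same holds for $B$, and \eqref{eq:transfer} follows. For the converse, $X=AX=A_1AX=A_1X$, so $X_t=X_1Y_1X_t\subseteq X_1B_t\subseteq X_t$. The other three equalities in \eqref{eq:strong} are obtained in the same way.

(2) Graded-equivalences $(A,B,X,Y)$ and $(B,C,X',Y')$ compose to a graded-equivalence with bimodules $X\otimes_BX'$ and $Y'\otimes_BY$, by the proof of \cite[Proposition~3.6]{ade}. If both are strong, then $X_1(X_1'Y_1')Y_1=A_1$ and $Y_1'(Y_1X_1)X_1'=C_1$, so the composite is strong by (1). Reflexivity and symmetry are clear, and the remaining claims follow from \eqref{eq:strong} and \eqref{eq:transfer}.

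(3) From \eqref{eq:ade} we get $X_t=A_tA_{t\m}X_t\subseteq A_tX_1\subseteq X_t$, and likewise the rest of \eqref{eq:strong}. Then $D_t^AA_t=D_t^AX_tY_1=A_t$, and similarly for $B$. Conversely, for a strong equivalence of partially-strongly-graded algebras we have $D_t^AX_t=D_t^AA_tX_1=X_t$, $X_tD^B_{t\m}=X_1B_tD^B_{t\m}=X_t$ and $X_tY_{t\m}=X_1D_t^BY_1=D_t^A$, and symmetrically.
\end{proof}

We shall produce strong equivalences by a standard construction. Let $B$ be unitally graded, let $P$ be a unital right and $Q$ a unital left $B_1$-module, and let $\langle\ ,\ \rangle:Q\otimes_kP\to B_1$ be a surjective bimodule map. With tensor products over $B_1$, the module $B^{P,Q}=P\otimes B\otimes Q$ is a unitally graded algebra with components $P\otimes B_t\otimes Q$ and product
\[
(p\otimes b\otimes q)(p'\otimes b'\otimes q')=p\otimes b\langle q,p'\rangle b'\otimes q'.
\]
Put $X=P\otimes B$ and $Y=B\otimes Q$, with the analogous module structures and with the traces
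\[
(p\otimes b)(b'\otimes q)=p\otimes bb'\otimes q,\qquad
(b\otimes q)(p\otimes b')=b\langle q,p\rangle b'.
\]
These are surjective and \eqref{eq:strong} holds, so $B^{P,Q}\approx B$.

\begin{prop}\label{prop:base}
Let $B$ be unitally graded, with $B_1$ Morita equivalent to an idempotent algebra $R$. Then $B\approx B'$ for some $B'$ with $B'_1=R$.
\end{prop}

\begin{proof}
Take a Morita equivalence $(R,B_1,P,Q)$, and let $A=B^{P,Q}$, $X$, $Y$ be as above. The map $\mu:A_1\to R$, $p\otimes b\otimes q\mapsto pbq$, is a surjective homomorphism. For $a\in A_1$ we have
\[
a(p\otimes b\otimes q)=\mu(a)p\otimes b\otimes q,\qquad
(p\otimes b\otimes q)a=p\otimes b\otimes q\mu(a).
\]
So $N=\ker\mu$ satisfies $NA=AN=0$, and therefore $NX=0=YN$. Thus $(A/N,B,X,Y)$ is a strong equivalence, and $(A/N)_1\cong R$.
\end{proof}

\section{Partial actions on a fixed algebra}\label{sec:fixed}

A \emph{partial action} $\alpha$ of $G$ on $A$ is given by ideals $E_t$ of $A$ and isomorphisms $\alpha_t:E_{t\m}\to E_t$ such that $\alpha_1=\mathrm{id}_A$,
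\begin{equation}\label{eq:pa}
\alpha_s(E_{s\m}\cap E_t)=E_s\cap E_{st},
\end{equation}
and $\alpha_s\alpha_t=\alpha_{st}$ on $E_{t\m}\cap E_{(st)\m}$. For a \emph{product partial action} one asks that the $E_t$ be idempotent and commute, and replaces these intersections by products. In both cases $S=A\rtimes_\alpha G=\oplus_tE_t\delta_t$ has the multiplication $(a\delta_r)(b\delta_s)=\alpha_r(\alpha_{r\m}(a)b)\delta_{rs}$. Whenever $S$ is treated as an algebra it is understood to be associative. We identify $S_1$ with $A$. Then $D_t^S=E_t^2$ and $D_t^SS_t=E_t^3\delta_t$. Consequently $S$ is partially-strongly-graded exactly when all $E_t$ are idempotent, and in that case
\begin{equation}\label{eq:skew}
D_r^S=E_r,\qquad D_{r_1}^S\cdots D_{r_n}^SS_t=E_{r_1}\cdots E_{r_n}E_t\delta_t .
\end{equation}

Let $\beta$ be a global action of $G$ on an algebra $C$, let $I$ be an ideal of $C$, and write $I_t=\beta_t(I)$. The $\beta_t$ restrict to a partial action $\alpha$ on $I$ with domains $E_t=I\cap I_t$, and $I\rtimes_\alpha G$ is a subalgebra of $C\rtimes_\beta G$. Partial actions of this form are called \emph{globalizable}, as in \cite{dokex}. (The globalizations of product partial actions in \cite{ade} use the domains $II_t$ instead.)

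\begin{prop}\label{prop:square}
With this notation, suppose that $I^2=I$ and put $S=I\rtimes_\alpha G$. Then $S^2=\oplus_tII_t\delta_t$. If $S^2$ is partially-strongly-graded, then $II_t=I_tI=E_t^2$, and $\alpha$ restricts to a product partial action on $I$ with domains $E_t^2$ and skew group algebra $S^2$.
\end{prop}

\begin{proof}
We have $S_rS_s=E_r\beta_r(E_s)\delta_{rs}\subseteq II_{rs}\delta_{rs}$, while
\[
S_1S_tS_1=IE_tI_t\delta_t\supseteq I(II_t)I_t\delta_t=II_t\delta_t.
\]
This proves the first claim. For $T=S^2$ it gives $T_tT_{t\m}T_t=(II_t)^2\delta_t$. So if $T$ is partially-strongly-graded, then $II_t=(II_t)^2\subseteq I_tI$ for all $t$. Applying $\beta_t$ to $II_{t\m}\subseteq I_{t\m}I$ yields the opposite inclusion. Moreover $II_t=(II_t)^2\subseteq E_t^2\subseteq II_t$. Finally, by \cite[Proposition~5.3]{ade}, if an idempotent ideal $I$ commutes with its translates, then $\beta$ restricts to a product partial action with domains $II_t$.
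\end{proof}

The smash product of a graded algebra $B$ is the algebra of finitary matrices $B\#G=\oplus_{r,s\in G}B_{r\m s}e_{r,s}$. It carries the dual action $\beta_t(be_{r,s})=be_{tr,ts}$ and contains the ideal
\[
I^B=\oplus_{r,s}B_{r\m}B_se_{r,s},
\]
which is the partial smash product of \cite{ade}. Denote by $\alpha^B$ the resulting globalizable partial action on $I=I^B$. If $B$ is unitally graded, then $\sum_uB_{g\m u}B_{u\m h}=B_{g\m h}$, and matrix multiplication gives
\begin{equation}\label{eq:ideals}
I_{g_1}\cdots I_{g_n}=\oplus_{r,s}B_{r\m g_1}B_{g_1\m g_2}\cdots B_{g_n\m s}\,e_{r,s}.
\end{equation}
In particular $I^2=I$. The next proof uses the matrix picture of \cite[Proposition~6.6]{ade}.

\begin{prop}\label{prop:canonical}
If $B$ is unitally graded, then $B\approx(I^B\rtimes_{\alpha^B}G)^2$.
\end{prop}

\begin{proof}
By duality \cite[Theorem~2.1]{ade}, the map $be_{r,s}\delta_t\mapsto be_{r,t\m s}$ is an isomorphism of $(B\#G)\rtimes_\beta G$ onto the algebra of finitary $G\times G$ matrices over $B$. By Proposition~\ref{prop:square} and \eqref{eq:ideals}, it takes $(I^B\rtimes_{\alpha^B}G)^2$ onto $T=\oplus_tT_t$, where
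\[
T_t=\oplus_{r,s}B_{r\m}B_tB_se_{r,s}.
\]
The $(1,1)$-corner of $T_t$ is $B_te_{1,1}$, which we identify with $B_t$. The column and the row of $T_t$ indexed by $1$ are
\[
X_t=\oplus_rB_{r\m}B_te_{r,1},\qquad Y_t=\oplus_sB_tB_se_{1,s}.
\]
Thus $(T,B,\oplus_tX_t,\oplus_tY_t)$ is a graded Morita context inside $T$. Directly from the formulas,
\begin{gather*}
X_t=X_1B_t,\qquad Y_t=B_tY_1,\\
T_t=X_tY_1=X_1Y_t,\qquad Y_1X_1=\sum_sB_sB_{s\m}=B_1.
\end{gather*}
Hence $Y_tX_1=B_t$, $T_tX_1=X_t$ and $Y_1T_t=Y_t$. So the traces are surjective, the bimodules are unital, $T$ is idempotent, and \eqref{eq:strong} holds.
\end{proof}

To make the coefficient algebra independent of $B$, we place many graded algebras inside a single one. The argument is the usual one for amalgamated free products, based on van der Waerden's trick (compare \cite{cohn}).

\begin{prop}\label{prop:amalgam}
Let $\{B^i\}$ be a non-empty family of algebras, with $B^i$ unitally graded by a group $G_i$, all having the same unit component $R$. Let $\Gamma$ be the free product of the $G_i$. There is a unitally $\Gamma$-graded algebra $U$ such that $\oplus_{t\in G_i}U_t\cong B^i$, as graded algebras, for every $i$.
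\end{prop}

\begin{proof}
Let $U$ be the algebra generated by the homogeneous elements of the $B^i$, subject to the linear relations in each component, the multiplication table of each $B^i$, and the identification of the copies of $R$. The relations are homogeneous, so $U$ is $\Gamma$-graded. It is unitally graded because each $B^i$ is.

Consider a product of $n\ge2$ generators. It can be shortened if a factor lies in $R$, or if two adjacent factors come from the same $B^i$. Otherwise its degree is a reduced word of length $n$, which lies in no $G_i$. Hence the natural map $B^i\to\oplus_{t\in G_i}U_t$ is onto.

For injectivity put $M_i=\oplus_{t\ne1}B^i_t$, so that $(B^i)^+=R^+\oplus M_i$ as $R^+$-bimodules. Let $V$ be the direct sum of $R^+$ and of all tensor products $M_{i_1}\otimes\cdots\otimes M_{i_n}$ over $R^+$ in which $n\ge1$ and adjacent indices are distinct. Let $V^i$ be the sum of $R^+$ and of the terms with $i_1\neq i$. Then
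\[
V=V^i\oplus(M_i\otimes V^i)\cong(B^i)^+\otimes_{R^+}V^i .
\]
This makes $V$ a left $B^i$-module, extending its natural $R$-module structure. Therefore $U$ acts on $V$. An element $b\in B^i$ sends $1\in R^+$ to $b\in R\oplus M_i\subseteq V$, so $B^i\to U$ is injective.
\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be an idempotent algebra and $\kappa$ an infinite cardinal. There exists an idempotent algebra $\bA$, Morita equivalent to $R$, with the following property. Let $|G|\le\kappa$, and let $B$ be a unitally $G$-graded algebra with $B_1$ Morita equivalent to $R$.
\begin{enumerate}
\item If $|B|\le\kappa$, then $B\approx(\bA\rtimes_\alpha G)^2$ for a globalizable partial action $\alpha$ of $G$ on $\bA$.
\item If $B$ is partially-strongly-graded, the same holds whatever the cardinality of $B$. In this case the restriction $\gamma$ of $\alpha$ to the squares of its domains is a product partial action on $\bA$, and $B$ is strongly-graded-equivalent to $\bA\rtimes_\gamma G$.
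\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $B$ is partially-strongly-graded and $B_1=R$. Choose $Z\subseteq B_t$ with $|Z|\le|R|+\aleph_0$ such that every element of $D_t$ is a sum of products $zy$, with $z\in Z$ and $y\in B_{t\m}$. Every element of $B_t=D_tB_t$ is then a sum of products $zr$ with $z\in Z$ and $r\in R$. So $|B|\le|R|+\kappa$, and the isomorphism classes of such pairs $(G,B)$ form a set. The same is true of the pairs in (1).

By Proposition~\ref{prop:base}, there is therefore a non-empty family $\{(G_i,B^i)\}$, indexed by a set, with $B^i_1=R$, such that each $B$ in (1) or (2) is strongly equivalent to some $B^i$, after identifying $G$ with $G_i$. Take $\Gamma$ and $U$ from Proposition~\ref{prop:amalgam}, and define $\bA=I^U\subseteq U\#\Gamma$. Propositions~\ref{prop:square} and~\ref{prop:canonical} give
\[
U\approx\oplus_{w\in\Gamma}\,\bA\beta_w(\bA)\delta_w .
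\]
In particular $\bA$ is Morita equivalent to $U_1=R$. Let $\alpha$ be the restriction of $\alpha^U$ to the subgroup $G_i$, which is again globalizable. Passing to the components indexed by $G_i$ and using Proposition~\ref{prop:square} once more, we obtain
\[
B^i\approx\oplus_{t\in G_i}\,\bA\beta_t(\bA)\delta_t=(\bA\rtimes_\alpha G_i)^2 .
\]
This proves (1) and the first claim of (2). The second follows from Propositions~\ref{prop:strong} and~\ref{prop:square}.
\end{proof}

\begin{rem}
Taking $R=B_1$ and $\kappa$ large, the theorem applies to every unitally graded algebra. By Proposition~\ref{prop:strong}(1), no other graded algebra satisfies its conclusion.
\end{rem}

\section{Globalizable and regular partial actions}\label{sec:regular}

We now ask when the square can be omitted, allowing the coefficient algebra to vary. Following \cite{ades}, a partial action is \emph{regular} if $E_{t_1}\cap\dots\cap E_{t_n}=E_{t_1}\cdots E_{t_n}$ for all $t_1,\dots,t_n\in G$. For a partially-strongly-graded algebra $B$ and $n\ge2$, consider the condition
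\[
B_1\Big(\bigcap_{i=1}^nD_{r_i}B_t\Big)B_1=D_{r_1}\cdots D_{r_n}B_t,\qquad\forall r_1,\dots,r_n,t\in G.\tag{$C_n$}
\]
The inclusion $\supseteq$ always holds. If $B$ has a unity, the factors $B_1$ are superfluous.

\begin{prop}\label{prop:invariant}
Condition $(C_n)$ is invariant under strong equivalence.
\end{prop}

\begin{proof}
Let $(A,B,X,Y)$ be a strong equivalence in which $A$ satisfies $(C_n)$, and put $N=\bigcap_iD^B_{r_i}B_t$. By \eqref{eq:transfer}, $X_1NY_1\subseteq\bigcap_iD^A_{r_i}A_t$. Since $X_1NY_1=A_1(X_1NY_1)A_1$, it lies in $D^A_{r_1}\cdots D^A_{r_n}A_t$. Multiplying by $Y_1$ on the left and by $X_1$ on the right gives $B_1NB_1\subseteq D^B_{r_1}\cdots D^B_{r_n}B_t$.
\end{proof}

Without a unity, the factors $B_1$ can be removed by changing $B$ within its class. We use the fact, due to Quillen \cite{quillen}, that an idempotent ring has enough flat unital modules, and we include the short construction.

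\begin{prop}\label{prop:flat}
Let $B$ be partially-strongly-graded. There is $A\approx B$ such that, for every $n$ for which $B$ satisfies $(C_n)$,
\begin{equation}\label{eq:exact}
\bigcap_{i=1}^nD^A_{r_i}A_t=D^A_{r_1}\cdots D^A_{r_n}A_t,\qquad\forall r_1,\dots,r_n,t\in G.
\end{equation}
\end{prop}

\begin{proof}
Write $R=B_1$, and take an epimorphism $\pi:F\to R$ from a free right $R^+$-module. As $\pi(FR)=R$, there is an endomorphism $\theta$ of $F$ with $\theta(F)\subseteq FR$ and $\pi\theta=\pi$. The direct limit $P$ of $F\xrightarrow{\theta}F\xrightarrow{\theta}\cdots$ is flat over $R^+$, it satisfies $PR=P$, and $\pi$ induces an epimorphism $\pi_P:P\to R$. Construct symmetrically a flat left module $Q=RQ$ with an epimorphism $\pi_Q:Q\to R$. Put $\langle q,p\rangle=\pi_Q(q)\pi_P(p)$ and $A=B^{P,Q}$.

The functor $\Phi(M)=P\otimes M\otimes Q$ is exact on $R$-bimodules. Hence it takes subbimodules of $B_t$ to submodules of $A_t$, and preserves their finite intersections. Moreover $\Phi(RMR)=\Phi(M)$, because $P$ and $Q$ are unital, and $A_{t_1}\cdots A_{t_m}=\Phi(B_{t_1}\cdots B_{t_m})$, by the definition of the product. Thus \eqref{eq:exact} results from applying $\Phi$ to $(C_n)$.
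\end{proof}

\begin{thm}\label{thm:criterion}
Let $B$ be any $G$-graded algebra.
\begin{enumerate}
\item $B$ is strongly equivalent to the skew group algebra of a globalizable partial action if and only if it is partially-strongly-graded and satisfies $(C_2)$.
\item $B$ is strongly equivalent to the skew group algebra of a regular partial action if and only if it is partially-strongly-graded and satisfies $(C_n)$ for all $n$. The action can then be chosen both regular and globalizable.
\end{enumerate}
\end{thm}

\begin{proof}
For the `only if' parts it suffices, by Propositions~\ref{prop:strong} and~\ref{prop:invariant}, to check the conditions for the skew group algebra $S$ itself, which is unitally graded. For a regular action they are immediate from \eqref{eq:skew}.

Let then $S=I\rtimes_\alpha G$, with $\alpha$ globalizable. We have $I^2=I$ and $S^2=S$, so $I\cap I_t=II_t$ by Proposition~\ref{prop:square}. Translating by $\beta$, we get $I_r\cap I_s=I_rI_s$ for all $r,s$. Thus the idempotent ideals $I_r$ commute, each $E_t=II_t$ is idempotent, and $S$ is partially-strongly-graded. By \eqref{eq:skew},
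\[
S_1(D_r^SS_t\cap D_s^SS_t)S_1\subseteq I(I_r\cap I_s)I_t\delta_t=II_rI_sI_t\delta_t=D_r^SD_s^SS_t .
\]

For the `if' parts take $A\approx B$ from Proposition~\ref{prop:flat}, and put $I=I^A$. By \eqref{eq:ideals} and \eqref{eq:chain},
\[
I_{g_1}\cdots I_{g_n}=\oplus_{r,s}D^A_{r\m g_1}\cdots D^A_{r\m g_n}A_{r\m s}\,e_{r,s},\qquad\forall n\ge1.
\]
So if $B$ satisfies $(C_n)$, then \eqref{eq:exact} gives $I_{g_1}\cap\dots\cap I_{g_n}=I_{g_1}\cdots I_{g_n}$. For $n=2$ this shows that $I\rtimes_{\alpha^A}G$ equals its square, so it is strongly equivalent to $B$ by Proposition~\ref{prop:canonical}. If the equality holds for all $n$, then
\[
E_{t_1}\cap\dots\cap E_{t_n}=II_{t_1}\cdots I_{t_n}=E_{t_1}\cdots E_{t_n},
\]
and $\alpha^A$ is regular.
\end{proof}

Regular partial actions are Morita equivalent to globalizable ones by \cite[Theorem~4.1]{ades}. We can now give the exact condition.

\begin{cor}
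A product partial action is Morita equivalent to one which is also a globalizable partial action if and only if its skew group algebra satisfies $(C_2)$.
\end{cor}

\begin{proof}
By \cite[Theorem~8.3]{ade}, Morita equivalence of product partial actions amounts to strong-graded-equivalence of their skew group algebras. The action $\alpha^A$ in the above proof has idempotent domains, so it is a product partial action by Proposition~\ref{prop:square}. Now apply Theorem~\ref{thm:criterion}(1).
\end{proof}

\begin{cor}\label{cor:dimone}
A partially-strongly-graded algebra $B$ is strongly-graded-equivalent to the skew group algebra of a regular globalizable partial action in each of the following cases:
\begin{enumerate}
\item $|G|\le2$;
\item all graded right ideals of $B$ are flat over $B^+$;
\item $B$ has a unity and weak global dimension at most one.
\end{enumerate}
\end{cor}

\begin{proof}
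We verify $(C_n)$ for all $n$. In case (1) there is at most one ideal $D_r$ other than $B_1$, and it is idempotent, so there is nothing to prove. Case (3) is contained in (2), since then $B^+\cong k\times B$.

Assume (2). By induction it is enough to show that $JB_t\cap KB_t\subseteq JKB_t$ whenever $J$ and $K$ are products of ideals $D_r$. Put $N=JB\cap KB$, and consider the exact sequence
\[
0\to N\to JB\oplus KB\to JB+KB\to0,
\]
in which $N$ is embedded by $x\mapsto(x,-x)$. As $JB+KB$ is flat, $N\cap(JB\oplus KB)L=NL$ for every left ideal $L$ of $B^+$.

Set $J'=B_{t\m}JB_t$, $K'=B_{t\m}KB_t$ and $L=B^+(J'+K')$. Then $B_tJ'=D_tJB_t=JB_t$, and hence $JB_t=JB_tJ'$. The same holds for $K$. So for $x\in JB_t\cap KB_t$ the pair $(x,-x)$ lies in $(JB\oplus KB)L$, and therefore $x\in N(J'+K')$. Since $J'+K'\subseteq B_1$, comparing degrees gives
\[
x\in(JB_t\cap KB_t)(J'+K')\subseteq KB_tJ'+JB_tK'=JKB_t.\qedhere
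\]
\end{proof}

\section{Structural matrix algebras}\label{sec:matrix}

From now on $k$ is a field. We first observe that Theorem~\ref{thm:criterion} does not settle the case of arbitrary partial actions.

\begin{rem}
Let $A$ be the incidence algebra of the poset $p<j_1,j_2,j_3<q$, with the $j_i$ incomparable, and let $G=\{1,t_1,t_2,t_3\}$ be the Klein group. Let $E_{t_i}$ be the ideal generated by $e_{j_i,j_i}$. Any two of these three ideals have intersection $ke_{p,q}$ and product $0$. So their identity maps define a partial action with idempotent domains, whose skew group algebra violates $(C_2)$ at $t=1$.
\end{rem}

The following obstruction applies to all partial actions.

\begin{prop}\label{prop:obstruction}
Let $B$ be a partially-strongly-graded algebra with unity, and suppose that $B\approx A\rtimes_\alpha G$ for a partial action $\alpha$. Let $a,b\in G$ and $x\in D_a\cap D_b$. Then there are finitely many elements $d_\nu\in D_{a\m b}$, left $B_1$-module maps $\varphi_\nu:B_{a\m}\to B_1$ and right $B_1$-module maps $\psi_\nu:B_a\to B_1$ such that
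\[
uxv=\sum_\nu\varphi_\nu(u)\,d_\nu\,\psi_\nu(v),\qquad\forall u\in B_{a\m},\ v\in B_a .
\]
\end{prop}

\begin{proof}
Put $S=A\rtimes_\alpha G$ and take a strong equivalence $(S,B,X,Y)$. Then $S$ is partially-strongly-graded, so $E_t=X_1D_tY_1$ by \eqref{eq:transfer} and \eqref{eq:skew}. The maps
\[
\lambda:S_{a\m}\to A,\ c\delta_{a\m}\mapsto c,\qquad
\rho:S_a\to A,\ c\delta_a\mapsto\alpha_{a\m}(c),
\]
are left and right $A$-linear, respectively. The multiplication rule of $S$ gives
\begin{equation}\label{eq:sandwich}
\sigma w\tau=\lambda(\sigma)\,\alpha_{a\m}(w)\,\rho(\tau),\qquad\forall \sigma\in S_{a\m},\ w\in E_a,\ \tau\in S_a .
\end{equation}
Write the unity of $B$ as $\sum_i\eta_i\xi_i$, with $\eta_i\in Y_1$ and $\xi_i\in X_1$, and define
\[
\lambda_i(u)=\sum_h\eta_h\lambda(\xi_hu\eta_i)\in Y_1,\qquad
\rho_j(v)=\sum_l\rho(\xi_jv\eta_l)\xi_l\in X_1 .
\]
For $c\in B_1$ we have
\[
\lambda_i(cu)=\sum_{h,h'}\eta_h(\xi_hc\eta_{h'})\lambda(\xi_{h'}u\eta_i)=c\lambda_i(u),
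\]
and likewise $\rho_j$ is right $B_1$-linear. Now $\xi_ix\eta_j\in E_a\cap E_b$, so \eqref{eq:pa} shows that $z_{ij}=\alpha_{a\m}(\xi_ix\eta_j)$ belongs to $E_{a\m b}=X_1D_{a\m b}Y_1$. By \eqref{eq:sandwich},
\[
uxv=\sum_{h,i,j,l}\eta_h(\xi_hu\eta_i)(\xi_ix\eta_j)(\xi_jv\eta_l)\xi_l=\sum_{i,j}\lambda_i(u)z_{ij}\rho_j(v).
\]
Write each $z_{ij}$ as a sum of terms $\xi d\eta$, with $\xi\in X_1$, $d\in D_{a\m b}$, $\eta\in Y_1$. For each term take $\varphi(u)=\lambda_i(u)\xi$ and $\psi(v)=\eta\rho_j(v)$.
\end{proof}

By a \emph{labelled poset} we mean a finite poset $\Pi$ covered by subsets $\Pi_g$, $g\in G$, almost all of them empty. Consider matrices indexed by the pairs $(p,g)$ with $p\in\Pi_g$. Let $B(\Pi)$ be the algebra spanned by the matrix units
\[
e^{g,h}_{p,q}=e_{(p,g),(q,h)},\qquad p\in\Pi_g,\quad q\in\Pi_h,\quad p\le q,
\]
graded by $\deg e^{g,h}_{p,q}=g\m h$. It is a structural matrix algebra with a very good grading, in the terminology of \cite{loop}, and it is Morita equivalent to the incidence algebra of $\Pi$. Our posets will satisfy:
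\begin{equation}\label{eq:poset}
p\in\Pi_g,\ q\in\Pi_h,\ p\le q\quad\Longrightarrow\quad\{p,q\}\cap\Pi_g\cap\Pi_h\ne\emptyset .
\end{equation}
If $m$ lies in this intersection, then $e^{g,h}_{p,q}=e^{g,h}_{p,m}e^{h,g}_{m,m}e^{g,h}_{m,q}$. So \eqref{eq:poset} implies that $B(\Pi)$ is partially-strongly-graded.

\begin{thm}\label{thm:sharp}
For a group $G$ and $d\in\{0,1,2,\dots,\infty\}$ the following are equivalent:
\begin{enumerate}
\item Every partially-strongly-$G$-graded algebra with unity and of weak global dimension at most $d$ is strongly-graded-equivalent to the skew group algebra of a partial action.
\item $|G|\le2$ or $d\le1$.
\end{enumerate}
If $|G|\ge3$, there is a counterexample of global dimension two inside $M_{24}(k)$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:dimone} shows that (2) implies (1), so it remains to give the counterexample. Let $1,a,b\in G$ be distinct. Let $\Pi$ be the ten-element poset
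\[
p_0<p_1,p_{1'}<p_2<p_3,p_{3'}<p_4<p_5,p_{5'}<p_6,
\]
whose only incomparable pairs are $p_i,p_{i'}$ for $i=1,3,5$. Put
\begin{gather*}
O=\{p_0,p_1,p_{1'},p_5,p_{5'},p_6\},\\
\Pi_1=\Pi,\qquad\Pi_a=O\cup\{p_3\},\qquad\Pi_b=O\cup\{p_{3'}\},
\end{gather*}
and let all other $\Pi_g$ be empty. Condition \eqref{eq:poset} holds because $p_3$ and $p_{3'}$ are incomparable. Thus $B=B(\Pi)\subseteq M_{24}(k)$ is partially-strongly-graded. In subscripts we abbreviate $p_i$ to $i$.

Suppose that $B\approx A\rtimes_\alpha G$ for a partial action $\alpha$. We apply Proposition~\ref{prop:obstruction} to
\[
x=e^{1,1}_{2,4}=e^{1,a}_{2,3}e^{a,1}_{3,4}=e^{1,b}_{2,3'}e^{b,1}_{3',4}\in D_a\cap D_b,
\]
with $u=e^{a,1}_{0,2}$ and $v=e^{1,a}_{4,6}$. Since $u=e^{a,a}_{0,1}e^{a,1}_{1,2}=e^{a,a}_{0,1'}e^{a,1}_{1',2}$, left linearity gives
\[
\varphi_\nu(u)\in e^{a,a}_{0,1}B_1\cap e^{a,a}_{0,1'}B_1=e^{a,a}_{0,3}B_1,
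\]
where the equality holds because $p_3$ is the least upper bound of $p_1,p_{1'}$ in $\Pi_a$. Dually, $p_3$ is the greatest lower bound of $p_5,p_{5'}$ in $\Pi_a$, and so $\psi_\nu(v)\in B_1e^{a,a}_{3,6}$. It follows that
\[
0\ne e^{a,a}_{0,6}=uxv\in e^{a,a}_{0,3}\,B_{a\m b}B_{b\m a}\,e^{a,a}_{3,6}.
\]
A non-zero product on the right requires some $m\in\Pi_b$ with $p_3\le m\le p_3$. But $p_3\notin\Pi_b$, a contradiction.

To find the global dimension, let $\Lambda$ be the incidence algebra of $\Pi$ and put $P_p=e_{p,p}\Lambda$. The radical of $P_p$ is zero if $p=p_6$, and is isomorphic to $P_q$ if $p$ has a single cover $q$. Otherwise $p$ has two covers $q,q'$, with a least upper bound $m$, and there is an exact sequence
\[
0\to P_m\to P_q\oplus P_{q'}\to\operatorname{rad}P_p\to0.
\]
So all simple $\Lambda$-modules have projective dimension at most two, and $B$ has global dimension at most two. Its weak global dimension cannot be smaller, by Corollary~\ref{cor:dimone}.
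\end{proof}

\section{Undecidability}\label{sec:undec}

In this section $G$ is infinite cyclic, written multiplicatively. Our aim is the following result.

\begin{thm}\label{thm:undec}
Fix a field $k$. There is no algorithm which decides, given a labelled poset $\Pi$ satisfying \eqref{eq:poset}, whether $B(\Pi)$ is strongly-graded-equivalent to the skew group algebra of a partial action.
\end{thm}

A \emph{subspace system} consists of finitely many variables $U_i$, one of which, $U_z$, is distinguished, and of finitely many conditions of the forms
\[
U_c\subseteq U_a+U_b\quad(a,b,c\text{ distinct}),\qquad U_a\cap U_b=0\quad(a=b\text{ allowed}).
\]
It is \emph{solvable} if the conditions can be satisfied, with $U_z\ne0$, by subspaces of a $k$-vector space of arbitrary dimension.

\begin{prop}\label{prop:hutch}
Solvability of subspace systems is undecidable.
\end{prop}

\begin{proof}
Hutchinson \cite{hutch} proved that there is a finite lattice presentation whose word problem is unsolvable in the class of lattices embeddable in subspace lattices of $k$-vector spaces (see also \cite{lipshitz}). Thus no algorithm decides, for lattice terms $v,w$, whether $v\subseteq w$ holds for all families of subspaces satisfying the relations of that presentation.

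The inclusion fails for a given family exactly when there is a subspace $U_z\neq0$ with $U_z\subseteq v$ and $U_z\cap w=0$. Introducing a variable for each subterm, we express this, together with the relations, by conditions
\[
U_c=U_a+U_b,\qquad U_c=U_a\cap U_b,\qquad U_c\subseteq U_a,\qquad U_a\cap U_b=0.
\]
The first is a conjunction of three inclusions. By the modular law and the existence of complements, the second holds if and only if $U_c\subseteq U_a$, $U_c\subseteq U_b$, and some $U_d$ satisfies $U_a\subseteq U_c+U_d$ and $U_d\cap U_b=0$. Discard the inclusions in which a variable occurs on both sides. Finally, replace each $U_c\subseteq U_a$ or $U_c\subseteq U_a+U_a$ by $U_c\subseteq U_a+U_d$ and $U_d\cap U_d=0$, with $U_d$ a new variable.
\end{proof}

A \emph{pattern} consists of a finite set $V$ of \emph{vertices}, a finite set $J$ of \emph{blocks}, subsets $F_j\subseteq V$ for $j\in J$, and a vertex $o$ which lies in some $F_j$. A \emph{model} of it is a family $\{W_j\}_{j\in J}$ of subspaces of a vector space such that, writing $W(g)=\sum_{j:\,g\in F_j}W_j$,
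\begin{equation}\label{eq:model}
W(g)\cap W(h)=\sum_{j:\ g,h\in F_j}W_j,\qquad\forall g,h\in V.
\end{equation}

We associate a labelled poset to each pattern. Identify $V$ with a subset of $G\setminus\{1\}$ in such a way that the elements $g\m h$, for ordered pairs of distinct $g,h\in\bar V=V\cup\{1\}$, are all different. The powers of a generator with exponents $2^i-1$ will do. Put $\bar F_j=F_j\cup\{1\}$. Let $\Pi=J\sqcup\{p,q\}$, the only strict inequalities being $p<q$ and $p<j<q$ for $o\in F_j$. Set
\[
\Pi_o=\{j:o\in F_j\}\cup\{p,q\},\qquad\Pi_g=\{j:g\in\bar F_j\}\quad(g\ne o).
\]
If two distinct elements are comparable, then both lie in $\Pi_o$, and one of them lies in no other $\Pi_g$. Hence \eqref{eq:poset} holds.

\begin{prop}\label{prop:pattern}
Let $B=B(\Pi)$ be associated to a pattern as above.
\begin{enumerate}
\item Suppose that there is a model in which all $W_j$ with $o\in F_j$ equal the same line $kx$. Then $B\approx A\rtimes_\alpha G$ for some partial action $\alpha$.
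\item Suppose that $B\approx A\rtimes_\alpha G$ for some partial action $\alpha$. Then there are a model and a non-zero vector which lies in $W(g)$ whenever $o,g\in F_j$ for some $j$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $W=\sum_jW_j$, and regard $k\oplus W$ as a commutative algebra with $W^2=0$. Among the $\Pi\times\Pi$ matrices over it consider
\begin{gather*}
H_j=ke_{j,j}+ke_{p,j}+W_je_{j,q}+W_je_{p,q}\qquad(j\in J),\\
H=ke_{p,p}+ke_{q,q}+\sum_jH_j .
\end{gather*}
Then $H$ is an algebra, and $H_j=H_je_{j,j}H_j$ is an idempotent ideal of $H$. Define subalgebras
\[
A^o=ke_{p,p}+ke_{q,q}+\sum_{j:\ o\in F_j}H_j,\qquad A^g=\sum_{j:\ g\in\bar F_j}H_j\quad(g\in G\setminus\{o\}).
\]
Comparing entries, and using \eqref{eq:model} at the position $(p,q)$, we find
\begin{equation}\label{eq:meet}
A^g\cap A^h=\sum_{j:\ g,h\in\bar F_j}H_j,\qquad g\ne h.
\end{equation}

Let $G$ act on the algebra $C$ of finitely supported functions $G\to H$ by $(\beta_tf)(g)=f(gt)$. Let $A$ be the subalgebra of those $f$ with $f(g)\in A^g$ for all $g$. Although $A$ need not be an ideal of $C$, each
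\[
E_t=A\cap\beta_t(A)=\{f:f(g)\in A^g\cap A^{gt}\text{ for all }g\}
\]
is an idempotent ideal of $A$, by \eqref{eq:meet}. Hence $\beta$ restricts to a partial action $\alpha$ on $A$, and $S=A\rtimes_\alpha G\subseteq C\rtimes_\beta G$ is partially-strongly-graded. Sending $f\delta_t$ to the matrix with $f(g)$ at the position $(g,gt)$ identifies $S$ with the algebra of $\bar V\times\bar V$ matrices whose $(g,h)$-entry lies in $A^g\cap A^h$, this entry having degree $g\m h$.

Define an idempotent $\varepsilon\in A$ by $\varepsilon(g)=\sum_{m\in\Pi_g}e_{m,m}$. Then $A\varepsilon A=A$, so $(S,\varepsilon S\varepsilon,S\varepsilon,\varepsilon S)$ is a strong equivalence by Proposition~\ref{prop:strong}(1). For $m\le m'$ in $\Pi$, put $\bar e_{m,m'}=xe_{m,m'}$ if $m<m'=q$, and $\bar e_{m,m'}=e_{m,m'}$ otherwise. These elements multiply like matrix units. By \eqref{eq:meet} and the hypothesis on the model, those with $m\in\Pi_g$ and $m'\in\Pi_h$ form a basis of $\varepsilon(g)(A^g\cap A^h)\varepsilon(h)$. Therefore $\varepsilon S\varepsilon\cong B$ as graded algebras.

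(2) Let $(A\rtimes_\alpha G,B,X,Y)$ be a strong equivalence. The domains $E_t=X_1D_tY_1$ are idempotent. By \eqref{eq:poset} and the choice of $\bar V$, for distinct $g,h\in\bar V$ the ideal $D_{g\m h}$ of $B_1$ is generated by the $e^{g,g}_{j,j}$ with $g,h\in\bar F_j$. In particular, as $\Pi_1=J$ is an antichain, $D_g$ is spanned by the $e^{1,1}_{j,j}$ with $g\in F_j$, for each $g\in V$. Define $W_j=X_1e^{1,1}_{j,j}Y_1\subseteq A$. For $g,h\in V$ we then have
\[
E_g=W(g),\qquad E_gE_h=X_1D_gD_hY_1=\sum_{j:\ g,h\in F_j}W_j .
\]
Let $g\ne h$. Since every $\bar F_j$ contains $1$, we have $D_{g\m h}\subseteq D_{g\m}$, and so \eqref{eq:pa} gives
\[
\alpha_{g\m}(E_g\cap E_h)=E_{g\m}\cap E_{g\m h}=E_{g\m h}.
\]
Thus $E_g\cap E_h$ is isomorphic to an idempotent algebra, whence $E_g\cap E_h=E_gE_h$. This is \eqref{eq:model}.

Finally, $N=X_1e^{o,o}_{p,q}Y_1$ is non-zero, because $e^{o,o}_{p,q}\in Y_1NX_1$. If $o,g\in F_j$, then $p<j<q$, so $N\subseteq E_{o\m}\cap E_{o\m g}$. By \eqref{eq:pa}, $\alpha_o(N)\subseteq E_g=W(g)$ for all such $g$.
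\end{proof}

It remains to encode subspace systems by patterns. Inclusions will be expressed through intersections by doubling the variables, a device borrowed from the theory of database dependencies (compare \cite{herrmann}).

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a subspace system, take two \emph{basic blocks} $i',i''$ for each variable $U_i$. We list pairs of sets of basic blocks, called \emph{rules}:
\begin{enumerate}
\item[(a)] for each condition $U_a\cap U_b=0$, the rule $(\{a'\},\{b''\})$;
\item[(b)] for each condition $U_c\subseteq U_a+U_b$, the three rules
\begin{gather*}
(\{c',a',b'\},\{c'',a',b'\}),\\
(\{a',a''\},\{c',b',a''\}),\qquad(\{b',b''\},\{c',a',b''\});
\end{gather*}
\item[(c)] the two rules $(\{z'\},\{z'\})$ and $(\{z''\},\{z''\})$.
\end{enumerate}
For each rule create two new vertices $g,g^*$, called \emph{partners}, and write the rule as $(T_g,T_{g^*})$. Let $V_0$ be the set of all these vertices. For a basic block $j$ put $F_j=\{g\in V_0:j\in T_g\}$. For any two distinct $g,h\in V_0$ which are not partners, add a block with vertex set $\{g,h\}$.

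Now let $Z\subseteq V_0$ be any subset containing the four vertices coming from (c). Adjoin a vertex $o$ and, for each $g\in Z$, a block with vertex set $\{o,g\}$. This gives a pattern, whose algebra we denote by $B^Z$. We claim that the system is solvable if and only if some $B^Z$ is strongly equivalent to the skew group algebra of a partial action. There are finitely many $Z$ and the construction is effective, so the theorem will follow from Propositions~\ref{prop:hutch} and~\ref{prop:strong}(3).

Suppose that $\{U_i\}$ is a solution and $0\ne x\in U_z$. Put $W_{i'}=W_{i''}=U_i$ and $L_g=\sum_{j\in T_g}W_j$. For every rule,
\[
L_g\cap L_{g^*}=\sum_{j\in T_g\cap T_{g^*}}W_j.
\]
Indeed, both sides equal $0$ in (a), they equal $U_a+U_b$, $U_a$ and $U_b$ in the three rules of (b), and they equal $U_z$ in (c). Take $Z=\{g\in V_0:x\in L_g\}$, which contains the four vertices from (c). Assign $L_g\cap L_h$ to the added block $\{g,h\}$, and $kx$ to each block $\{o,g\}$. Then $W(g)=L_g$ for $g\in V_0$, and $W(o)=kx$, so \eqref{eq:model} holds. Proposition~\ref{prop:pattern}(1) now applies to $B^Z$.

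Conversely, suppose that $B^Z\approx A\rtimes_\alpha G$ for a partial action $\alpha$. Proposition~\ref{prop:pattern}(2) gives a model and a vector $x\ne0$ which lies in $W(g)$ for all $g\in Z$. The only blocks containing two partners are basic, so
\[
\Big(\sum_{j\in T_g}W_j\Big)\cap\Big(\sum_{j\in T_{g^*}}W_j\Big)\subseteq W(g)\cap W(g^*)=\sum_{j\in T_g\cap T_{g^*}}W_j .
\]
Put $U_i=W_{i'}\cap W_{i''}$. The rules (c) give $x\in U_z$, and the rules (a) give the conditions $U_a\cap U_b=0$. Consider a condition $U_c\subseteq U_a+U_b$, and let $y\in U_c$. By the first rule in (b), $y=y_a+y_b$ with $y_a\in W_{a'}$ and $y_b\in W_{b'}$. Then $y_a=y-y_b$ lies in $W_{a'}\cap(W_{c'}+W_{b'})$, so the second rule gives $y_a\in W_{a''}$. In the same way the third gives $y_b\in W_{b''}$. Hence $y\in U_a+U_b$, and the system is solvable.
\end{proof}

\end{document}
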